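\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\brk}{\underline{\mathrm R}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}

\title{Adding squares and smoothability of Gorenstein algebras
of socle degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

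\begin{document}
\maketitle

\begin{abstract}
We determine which Hilbert functions of socle degree three force a complex
local Gorenstein algebra to be smoothable. All Gorenstein algebras with
Hilbert function $(1,e,h,1)$ are smoothable if and only if $6e\ge h(h-1)$
and $(e,h)\ne(6,6)$.

The proof rests on a criterion that holds in any socle degree. Adding $m$
squares of new variables to the dual generator of a local Gorenstein algebra
$A$ gives a smoothable algebra exactly when $A$ is a quotient of a smoothable
algebra of length $\dim A+m$. In particular every local Gorenstein algebra
becomes smoothable after enough squares are added.

As an application we show that a general form of degree $d$ in $n$ variables
needs $n^{d-1}/d!+O(n^{d-2})$ squares.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite algebra is called smoothable if it is a limit of products of copies
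of the ground field. Iarrobino \cite{Ia} discovered in 1972 that there are
algebras which are not, and telling the two kinds apart has been a basic
problem about Hilbert schemes of points ever since. See \cite{Je2} for a
survey. Gorenstein algebras are of particular interest, because their
smoothability accounts for the difference between secant varieties and cactus
varieties \cite{BB}.

We work over $\C$. A finite local Gorenstein algebra is the apolar algebra
$A_F$ of a polynomial $F$ (see Section \ref{SecAlg}). We consider three
questions.
\begin{itemize}
\item \emph{Hilbert function problem:} For which Hilbert functions are all
local Gorenstein algebras smoothable?
\item \emph{Stability problem:} How does smoothability change when $F$ is
replaced by $F+Y_1^2+\dots+Y_m^2$, where the $Y_i$ are new variables?
\item \emph{Threshold problem:} If adding squares makes an algebra smoothable,
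how many squares are needed?
\end{itemize}

Without the Gorenstein condition, the first question is nontrivial already in
socle degree two, where it was studied by Shafarevich \cite{Sh}. Gorenstein
algebras of socle degree at most two are smoothable, so the first case for
them is socle degree three. Here the Hilbert function is $(1,e,h,1)$ with
$e\ge h\ge1$, and the three questions are closely tied. Indeed, by a theorem
of Elias and Rossi \cite{ER}, such an algebra is apolar to the sum of a cubic
form in $h$ variables and $e-h$ squares.

The case with no squares is understood.

\begin{example}\label{ExDiag}
(a) All Gorenstein algebras with Hilbert function $(1,h,h,1)$, $h\le5$, are
smoothable. More generally, Casnati, Jelisiejew and Notari \cite{CJN} proved
this for all Gorenstein algebras of length at most $13$.

(b) For $h=6$ the general such algebra is not smoothable (Iarrobino and
Emsalem \cite{IE}, see also \cite{IK}). The same holds for $h\ge8$, and in all
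these cases the algebras fill a component of the Hilbert scheme \cite{IK,Sz}.

(c) For $h=7$ all of them are smoothable. Bertone, Cioffi and Roggero
\cite{BCR} proved this with the help of a computer.
\end{example}

About the squares, one implication is known.

\begin{example}\label{ExSq}
The algebra $A_{F+Y^2}$ is a degeneration of $A_F\times\C$, see e.g.\
\cite[Lemma 5.5]{Je1}. Hence adding squares preserves smoothability.
\end{example}

Together these examples answer the Hilbert function problem for $h\le5$ and
for $h=7$. We know of no earlier answer for any other value of $h$.
Deformations of algebras apolar to sums of cubics in separate variables were
recently studied by Oszer \cite{Os}.

\subsection{Main results and methods}

Our first result solves the Hilbert function problem in socle degree three.
The answer is the inequality $6e\ge h(h-1)$, with the single exception
$(1,6,6,1)$. The isolated case in Example \ref{ExDiag}(c) turns out to be a
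case of equality. See Theorem \ref{Cubic}.

The second result solves the stability problem in all socle degrees. Adding
squares always leads to a smoothable algebra. The number of squares needed is
the least colength of $\operatorname{Spec}A_F$ in a smoothable scheme. See
Theorem \ref{Squares}.

The third result compares this number with the border Waring rank. It gives
the asymptotic answer to the threshold problem for general forms of any fixed
degree. See Theorem \ref{Forms}.

The criterion is proved by enlarging orders over a valuation ring and then
splitting off squares one or two at a time. The first of these steps is close
to the theorem of Jagie{\l}{\l}a and Jelisiejew \cite{JJ} that a tensor of
border rank at most $r$ is a restriction of a concise tensor of minimal border
rank $r$. The second is a relative form of the degeneration of a Gorenstein
algebra to the apolar algebra of a quadric, due to Hoyois, Jelisiejew, Nardin
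and Yakerson \cite{HJNY}.

The exact threshold for cubics comes from an interpolation theorem of
Alexander--Hirschowitz type for points that impose dependent conditions on
quadrics. Its induction follows Brambilla and Ottaviani \cite{BO} and uses one
of their propositions. The initial cases are new and are checked by hand.

\subsection*{The structure of the paper}

Section \ref{Prelim} collects the facts that we use about finite algebras and
about double points. Section \ref{Main} states the results and derives the
application to forms of arbitrary degree. The criterion is proved in
Section \ref{ProofSquares}, and the classification in socle degree three in
Section \ref{ProofCubic}.

\section{Preliminaries and notations}\label{Prelim}

\subsection{Finite algebras}\label{SecAlg}

Algebras are commutative and unital. The \emph{length} of a finite algebra $B$
is $\ell(B)=\dim_\C B$. The algebra structures on $\C^r$ form an affine
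variety with an action of $GL_r$.

\begin{definition}
An algebra $B$ \emph{degenerates} to $B'$ if $B'$ lies in the closure of the
orbit of $B$. An algebra of length $r$ is \emph{smoothable} if the product
$\C^r$ degenerates to it.
\end{definition}

This agrees with smoothability inside any smooth variety \cite{BJ}.
Degeneration is transitive, and smoothability is a closed condition in
families. A product of algebras is smoothable if and only if all its factors
are.

Let $K$ be the field of Puiseux series in $t$, with valuation $\val$,
valuation ring $O$ and maximal ideal $\pp$. An \emph{order} in the algebra
$K^r$ is an $O$-subalgebra $R$ that is finitely generated as a module and
spans $K^r$. An order is free of rank $r$ and is contained in $O^r$. By the
curve selection lemma, the smoothable algebras of length $r$ are exactly the
algebras $R/\pp R$.

Let $S=\C[x_1,\dots,x_n]$ act on $\C[X_1,\dots,X_n]$ by
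$x_i=\partial/\partial X_i$. For a nonconstant polynomial $F$ put
$$A_F=S/\Ann(F),\qquad \lambda_F(p)=(pF)(0).$$
The ideal $\Ann(F)$ is the largest ideal contained in $\ker\lambda_F$, and it
does not depend on the constant term of $F$. By Macaulay's theorem the $A_F$
are exactly the finite local Gorenstein algebras of length at least two
\cite{IK}. If $F$ is a cubic form in $h$ variables with linearly independent
partial derivatives, we call it \emph{concise}. Then $A_F$ is graded with
Hilbert function $(1,h,h,1)$.

\begin{definition}
Let $(A,\mm)$ be local Gorenstein of length at least two, with socle $\C s$.
Put
$$A^{[m]}=A[y_1,\dots,y_m]/(\mm y_i,\ y_iy_j-\delta_{ij}s).$$
\end{definition}

This algebra has length $\ell(A)+m$, and
$A_F^{[m]}\cong A_{F+Y_1^2+\dots+Y_m^2}$.

\begin{theorem}[{\cite[Theorem 4.1]{ER}}]\label{ThER}
The local Gorenstein algebras with Hilbert function $(1,e,h,1)$ are the
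algebras $A_F^{[e-h]}$, where $F$ is a concise cubic form in $h$ variables.
\end{theorem}

\subsection{Double points}

A polynomial is \emph{singular} at a point if it vanishes there together with
its first derivatives. The words ``there is no cubic'' always refer to nonzero
cubic forms.

\begin{theorem}[\cite{AH}]\label{ThAH}
Let $n\ge5$. Put $k_2=n+1$ and
$k_d=\lceil\binom{n+d}{d}/(n+1)\rceil$ for $d\ge3$. Then no nonzero polynomial
of degree at most $d$ is singular at $k_d$ general points of $\C^n$.
\end{theorem}

\begin{proposition}[{\cite[Proposition 5.3]{BO}}]\label{PropBO}
Let $n\ge5$, and let $L,M\subset\PP^n$ be general linear subspaces of
codimension three. There is no cubic that contains $L\cup M$ and is singular
at $n-2$ general points of $L$, at $n-2$ general points of $M$ and at three
general points of $\PP^n$.
\end{proposition}

\section{Main results}\label{Main}

\begin{theorem}\label{Cubic}
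Let $e\ge h\ge1$. All local Gorenstein algebras with Hilbert function
$(1,e,h,1)$ are smoothable if and only if
$$6e\ge h(h-1)\qquad\text{and}\qquad(e,h)\ne(6,6).$$
In the remaining cases $A_F^{[e-h]}$ is not smoothable for a general cubic
form $F$ in $h$ variables.
\end{theorem}
(The proof is in Section \ref{ProofCubic}.)

\begin{remark}
For $h=6,7,8,9,10$ the smallest admissible values of $e$ are $7,7,10,12,15$.
Thus one square suffices to make the algebra of a general cubic in six
variables smoothable, and the converse to Example \ref{ExSq} fails already in
length $15$.
\end{remark}

The next theorem describes the effect of squares in general.

\begin{theorem}\label{Squares}
Let $A$ be a local Gorenstein algebra of length $\ell\ge2$, and let $m\ge0$.
The following are equivalent.
\begin{itemize}
\item[(a)] $A^{[m]}$ is smoothable.
\item[(b)] $A$ is a quotient of a smoothable algebra of length at most
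$\ell+m$.
\item[(c)] $A$ is a quotient of a subalgebra of a smoothable algebra of length
at most $\ell+m$.
\end{itemize}
\end{theorem}
(The proof is in Section \ref{ProofSquares}.)

\medskip
Denote by $\sigma(A)$ the least $m$ for which $A^{[m]}$ is smoothable.

\begin{corollary}
The number $\sigma(A)$ is always finite. If $A$ has embedding dimension $n$
and socle degree $d$, then $\ell(A)+\sigma(A)\le\binom{n+d}{d}$.
\end{corollary}

\begin{proof}
The algebra $A$ is a quotient of $S/(x_1,\dots,x_n)^{d+1}$, and finite
quotients by monomial ideals are smoothable.
\end{proof}

\subsection{The number of squares for a form}\label{SecForms}

The statements of this subsection follow quickly from Theorem \ref{Squares},
so we prove them here. Write $S_{\le d}$ for the space of polynomials of degree
at most $d$, and consider the map
$$\Phi_d:(\C\times\C^n)^r\to S_{\le d}^*,\qquad
\Phi_d(w,a)(p)=\sum_{i=1}^r w_i\,p(a_i).$$
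The assignment $F\mapsto\lambda_F$ identifies forms of degree $d$ with the
functionals on $S_{\le d}$ that vanish on $S_{\le d-1}$.

\begin{lemma}\label{LemPoints}
Let $F\neq0$ be a limit of forms $G$ of degree $d\ge1$ such that $\lambda_G$
lies in the image of $\Phi_d$. Then $\ell(A_F)+\sigma(A_F)\le r$.
\end{lemma}

\begin{proof}
Let $\lambda_G=\Phi_d(w,a)$, and let $I$ be the ideal of the points $a_i$. Let
$I_0$ be the ideal spanned by the top degree forms of the elements of $I$. Then
$S/I$ degenerates to $S/I_0$, so the latter is smoothable of length at most
$r$. Suppose that $p\in I$ has top form $p_j$ of degree $j\le d$, and let $q$
be a form of degree $d-j$. Then $\lambda_G(p_jq)=\lambda_G(pq)=0$. Hence
$I_0\subset\Ann(G)$.

The ideals of smoothable schemes of length at most $r$ supported at the origin
form a finite union of projective varieties. So the set of forms annihilated
by one of them is closed, and it contains $F$. Now apply
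Theorem \ref{Squares}.
\end{proof}

\begin{lemma}\label{LemInterp}
Let $a_1,\dots,a_r\in\C^n$ and $w_1,\dots,w_r\in\C\setminus\{0\}$ satisfy
$\Phi_{d-1}(w,a)=0$. Suppose that no nonzero element of $S_{\le d}$ is singular
at all the $a_i$. Then $\ell(A_F)+\sigma(A_F)\le r$ for every nonzero form $F$
of degree $d$ in $n$ variables.
\end{lemma}

\begin{proof}
Since all $w_i\ne0$, the annihilator of the image of the differential of
$\Phi_d$ at $(w,a)$ consists of the polynomials singular at all the $a_i$. So
$\Phi_d$ is a submersion at this point. Its value there is $\lambda_{G_0}$ for
some form $G_0$. Hence its image contains $\lambda_G$ for all $G$ near $G_0$.
The image is constructible, so it contains $\lambda_G$ for general $G$, and
Lemma \ref{LemPoints} applies.
\end{proof}

The \emph{border rank} $\brk(F)$ of a form is the least $k$ such that $F$ is a
limit of sums of $k$ powers of linear forms.

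\begin{theorem}\label{Forms}
(a) Every nonzero form $F$ of degree $d\ge1$ satisfies
$$\brk(F)\le\ell(A_F)+\sigma(A_F)\le d\,\brk(F)+1.$$
(b) Fix $d\ge3$. For a general form $F$ of degree $d$ in $n$ variables,
$\sigma(A_F)=n^{d-1}/d!+O(n^{d-2})$.
\end{theorem}

\begin{proof}
(a) Let $B=A_F^{[m]}$ with $m=\sigma(A_F)$. Extend $\lambda_F$ from
$A_F\subset B$ to a functional $\lambda$ on $B$. Then
$d!\,F(X)=\lambda((\sum X_ix_i)^d)$. If the multiplication of $B$ is replaced
by a nearby one isomorphic to that of $\C^{\ell(B)}$, the right hand side
becomes a sum of $\ell(B)$ powers. This gives the first inequality.

For $G=(\sum a_iX_i)^d$ and $p\in S_{\le d}$ we have
$\lambda_G(p)=\sum_{j=0}^d(-1)^{d-j}\binom dj\,p(ja)$. So a sum of $k$ powers
lies in the image of $\Phi_d$ for $r=dk+1$. The second inequality now follows
from Lemma \ref{LemPoints}.

(b) We have $\ell(A_F)=O(n^{\lfloor d/2\rfloor})=O(n^{d-2})$. Counting
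parameters gives $\brk(F)\ge\binom{n+d-1}{d}/n$, so the lower bound follows
from (a).

For the upper bound let $n\ge5$. Take $k_d$ general points with weight $0$, and
two copies of a set of $k_{d-1}$ general points, with weights $1$ and $-1$
respectively. At this configuration $\Phi_{d-1}$ vanishes. By
Theorem \ref{ThAH} it is a submersion in the variables of the first copy. We
can therefore give the $k_d$ points small nonzero weights, and adjust the first
copy so that $\Phi_{d-1}$ still vanishes. Theorem \ref{ThAH} and
Lemma \ref{LemInterp} give $\sigma(A_F)\le k_d+2k_{d-1}$.
\end{proof}

\section{Proof of the theorem on adding squares}\label{ProofSquares}

\subsection{The structure of the proof}

Rescaling the $y_i$ degenerates $A^{[m]}$ to the algebra with relations
$\mm y_i=0$ and $y_iy_j=0$, which has $A$ as a quotient. Hence (a) implies (b).
Clearly (b) implies (c). To prove that (c) implies (a), write $A=A_F$ and
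$r=\ell+m$.

\begin{definition}
A \emph{model} is a triple $(B,\lambda,\phi)$, where $B$ is a finite algebra,
$\lambda$ is a linear functional on $B$, and $\phi:S\to B$ is a homomorphism.
We require that all $\phi(x_i)$ are nilpotent and that
$\lambda\circ\phi=\lambda_{F+c}$ for some constant $c$. The \emph{rank} of the
model is the rank of the form $\langle a,b\rangle=\lambda(ab)$. The model is
\emph{nondegenerate} if this form is, and \emph{smoothable} if $B$ is.
\end{definition}

Suppose that $C\subset B$ and $C\twoheadrightarrow A$ are as in (c). Lift the
classes of the $x_i$ to nilpotent elements of $C$. Pull $\lambda_F$ back to $C$
and extend it linearly to $B$. This gives a smoothable model of length at most
$r$.

In Section \ref{SecOrders} we produce from it a nondegenerate smoothable model
of length exactly $r$. In Section \ref{SecSplit} we show that the algebra of
any nondegenerate model of length $r$ degenerates to $A^{[m]}$. These two facts
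give (a).

\subsection{Passing to a nondegenerate model}\label{SecOrders}

\begin{proposition}
If there is a smoothable model of length at most $r$, then there is a
nondegenerate smoothable model of length $r$.
\end{proposition}

\begin{proof}
Among the smoothable models of the least possible length $r'$, choose one of
the greatest rank. It is enough to show that this model $(B,\lambda,\phi)$ is
nondegenerate. Indeed, we can then multiply it by $r-r'$ copies of $\C$, with
$\phi(x_i)=0$ and $\lambda(1)=1$ on each.

Suppose that it is degenerate. Write $B=R/\pp R$ for an order
$R\subset K^{r'}$, and lift $\lambda$ to an $O$-linear map $\Lambda:R\to O$.
Let $P\subset R$ be a free direct summand that lifts a complement to the
radical of the form on $B$. The form $\Lambda(ab)$ is unimodular on $P$, so
$R=P\oplus P^\perp$. Let $u_1,\dots,u_k$ be a basis of $P^\perp$. By
assumption $k\ge1$.

Let $\gamma$ be the largest number that satisfies the following finitely many
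inequalities:
\begin{itemize}
\item[(i)] $\gamma\le\val(u_{ij})$ for every coordinate $u_{ij}$ of every
$u_i\in K^{r'}$;
\item[(ii)] $\gamma|\alpha|\le\val\Lambda(b\,u^\alpha)$ for $b$ in a fixed
basis of $R$ and all $\alpha\ne0$ with $0\le\alpha_i<r'$.
\end{itemize}
It is a nonnegative rational number. Put $v_i=t^{-\gamma}u_i$ and
$R'=R[v_1,\dots,v_k]$. By (i), each $v_i$ satisfies a monic equation of degree
$r'$ over $O$. Hence $R'$ is an order, spanned by the elements $b\,v^\alpha$
with $0\le\alpha_i<r'$. By (ii), $\Lambda(R')\subset O$. So $B'=R'/\pp R'$,
with the reduction of $\Lambda$ and the composite $S\to B\to B'$, is again a
smoothable model of length $r'$.

The module $P$ is an orthogonal summand of $R'$ as well. Since the rank of $B$
was maximal, the complementary summand reduces to the radical $J$ of the form
on $B'$. This radical is an ideal, and it contains the classes of the $v_i$.
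Consequently all the inequalities (ii) are strict.

So one of the inequalities (i) is an equality, which means that some $v_i$ has
a unit coordinate. Its class in $B'$ is then not nilpotent, and $J$ contains a
nonzero idempotent $\eta$. The direct factor $B'/\eta B'$ is a smoothable model
of length less than $r'$. This is a contradiction.
\end{proof}

\subsection{Splitting off squares}\label{SecSplit}

Let $(B,\lambda,\phi)$ be a nondegenerate model. As $F$ is not constant, $B$ is
not reduced. Choose a homomorphism $\chi:B\to\C$ that belongs to a nonreduced
local factor, and define $s\in B$ by $\langle s,b\rangle=\chi(b)$. Then $s$
spans the socle of this factor, and
$$bs=\chi(b)s,\qquad\chi(s)=0.$$
We call a nondegenerate model with such a $\chi$ \emph{pointed}. For a pointed
model define
$$B^{[j]}=B\oplus\C y_1\oplus\dots\oplus\C y_j,\qquad
by_i=\chi(b)y_i,\quad y_iy_k=\delta_{ik}s.$$
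Extend $\lambda$ and $\chi$ by $\lambda(y_i)=\chi(y_i)=0$. The form on
$B^{[j]}$ is again nondegenerate.

\begin{lemma}\label{LemSplit}
Let $B$ be a pointed model in which $\phi$ is not surjective. Then there is a
pointed model $B'$ of length $\ell(B)-k$, with $k=1$ or $k=2$, such that
$B^{[j]}$ degenerates to $B'^{[j+k]}$ for every $j\ge0$.
\end{lemma}

\begin{proof}
We first choose a nonzero functional $\delta$ on $B$ that vanishes on $\phi(S)$
and on $s$. If there is a homomorphism $\chi':B\to\C$ different from $\chi$,
take $\delta=\chi'-\chi$. Otherwise $B$ is local, with maximal ideal $\mm$. By
Nakayama's lemma $\phi(S)+\mm^2\ne B$, and we take any $\delta\ne0$ vanishing
on this subspace. In this case $\ell(B)\ge3$, so $s\in\mm^2$.

In both cases $H=\ker\delta$ is a subalgebra, and $\delta(gb)=\chi(g)\delta(b)$
for $g\in H$ and $b\in B$. Define $v\in B$ by $\langle v,b\rangle=\delta(b)$.
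Then $\lambda(v)=\delta(1)=0$ and $\chi(v)=\delta(s)=0$. Moreover
$$gv=\chi(g)v\quad\text{for all }g\in H^{[j]}
:=H\oplus\C y_1\oplus\dots\oplus\C y_j.$$

\emph{Case 1: $\langle v,v\rangle\ne0$.} Rescale $\delta$ so that
$\langle v,v\rangle=1$. Then $B=H\oplus\C v$ is an orthogonal decomposition,
and $B'=H$ is a pointed model. Pairing $v^2$ with elements of $H$ shows that
$v^2=s+cv$ for some $c\in\C$.

For an arbitrary $c$, let $E_c$ be the space $H^{[j]}\oplus\C v$ with the
multiplication $gv=\chi(g)v$, $v^2=s+cv$. If $c\ne0$, then
$g\mapsto(g,\chi(g))$, $v\mapsto(-s/c,\,c)$ is an isomorphism
$E_c\cong H^{[j]}\times\C$. Hence every $E_c$, and in particular $B^{[j]}$,
degenerates to $E_0=H^{[j+1]}$.

\emph{Case 2: $\langle v,v\rangle=0$.} Now $v\in H$, $v^2=0$, and $\C v$ is the
radical of the form on $H$. So $B'=H/\C v$ is a pointed model. The elements $1$
and $s$ span a nondegenerate plane orthogonal to $v$. Choose an isotropic
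vector $w\in B$ orthogonal to this plane, with $\langle v,w\rangle=1$. Let $E$
be the orthogonal complement of $v$ and $w$ in $B^{[j]}$. It contains $1$ and
$s$, and it maps isomorphically onto $H^{[j]}/\C v=B'^{[j]}$.

The multiplication of $B^{[j]}$ is determined by the bilinear form and by the
trilinear form $T(a,b,c)=\lambda(abc)$. Pull $T$ back by the isometry that
fixes $E$ and sends $v$ to $t^{-1}v$ and $w$ to $tw$. For $a,b\in E$ we have
$T(v,a,b)=\chi(ab)\lambda(v)=0$, and also $T(v,v,\cdot)=0$. So the limit as
$t\to0$ exists. Its only nonzero components are the restriction of $T$ to $E$
and $T(v,w,a)=\chi(a)$ for $a\in E$.

In the limit algebra, $E$ is therefore a subalgebra isomorphic to $B'^{[j]}$,
and
$$av=\chi(a)v,\qquad aw=\chi(a)w,\qquad vw=s,\qquad v^2=w^2=0.$$
An orthonormal basis of $\C v\oplus\C w$ identifies this algebra with
$B'^{[j+2]}$.
\end{proof}

Start with a nondegenerate model $B=B^{[0]}$ of length $r$, and apply
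Lemma \ref{LemSplit} as long as possible. We find that $B$ degenerates to
$B'^{[j]}$ for a pointed model $B'$ in which $\phi$ is surjective. By
nondegeneracy, $\ker\phi$ is then the largest ideal in $\ker\lambda_{F+c}$.
Thus $B'=A_F$ and $j=m$. This proves Theorem \ref{Squares}. \qed

\section{Proof of the theorem on algebras of socle degree three}
\label{ProofCubic}

\subsection{The structure of the proof}

Put $N=h+1$ and
$$r(N)=\left\lceil\frac{(N+1)(N+2)}6\right\rceil+1
=\left\lceil\frac{h(h-1)}6\right\rceil+h+2.$$
The inequality $6e\ge h(h-1)$ says that the length $e+h+2$ is at least $r(N)$.
We have $r(8)=16$, $r(9)=20$, $r(10)=23$, $r(12)=32$, and
$r(N+3)=r(N)+N+3$.

In Section \ref{SecNec} we show by a dimension count that the inequality is
necessary. For sufficiency we use Lemma \ref{LemInterp} with $d=3$. This
requires $r(N)$ points of $\PP^h$ whose squares satisfy a linear relation with
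nonzero coefficients, and at which no cubic is singular. We introduce these
configurations and their specializations in Section \ref{SecBal}.

We prove by induction that such points exist for all $N\ge8$. The induction
starts with sixteen points in $\PP^7$ (Section \ref{SecBase}). Its steps are
statements on cubics through two linear spaces (Section \ref{SecTwo}). The
pieces are put together in Section \ref{SecEnd}.

\subsection{Proof that the inequality is necessary}\label{SecNec}

Suppose that $A_F^{[e-h]}$ is smoothable for a dense set of concise cubics $F$
in $h$ variables. Put $r=e+h+2$, $n=h$ and $D=r+3$. Let
$\Sigma\subset S_{\le D}^*$ be the closure of the image of $\Phi_D$. It is
irreducible of dimension at most $r(h+1)$.

If $B$ is smoothable of length $r$, $b_1,\dots,b_h\in B$ and $\mu\in B^*$, then
the functional $p\mapsto\mu(p(b))$ lies in $\Sigma$. This is clear for $B=\C^r$
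and follows in general by taking limits. We apply it to $B=A_F^{[e-h]}$ and
$b_i=x_i+u_i$, where $u_i\in A_F$ has degree two. For $\mu$ we take a
functional that agrees with $\lambda_F$ on the parts of $A_F$ of degrees two
and three. Then
$$\mu(b_ib_j)=\lambda_F(x_iu_j+x_ju_i),\qquad
\mu(b_ib_jb_k)=\lambda_F(x_ix_jx_k),$$
and longer products vanish. The values $\mu(1)$ and $\mu(b_i)$ can be
prescribed freely. So can the symmetric matrix $(\mu(b_ib_j))$, because the
parts of $A_F$ of degrees one and two are dual. Finally we may add constants to
the $b_i$.

It follows that $\Sigma$ contains the set $\Omega$ of all functionals that
depend only on the $3$-jet at a single point of $\C^h$. Since $D\ge7$, a
nonzero functional of this kind determines its point. So
$\dim\Omega=\binom{h+3}3+h$.

On the other hand, $\Phi_D(w,a)\notin\Omega$ if the $a_i$ are distinct and all
$w_i\ne0$. Indeed, given a point $z$, we may assume $a_1\ne z$. There is an
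element of $S_{\le D}$ that vanishes to order four at $z$ and vanishes at
$a_2,\dots,a_r$, but not at $a_1$. Hence $\dim\Omega<\dim\Sigma$, and
$$\binom{h+3}3+h+1\le r(h+1).$$
This is equivalent to $6e\ge h(h-1)$.

\subsection{Balanced configurations}\label{SecBal}

\begin{definition}
Let $V$ be a vector space and $r\ge2\dim V$. An $r$-tuple of points of $\PP(V)$
is \emph{balanced} if it has representatives $z_1,\dots,z_r$ that span $V$ and
satisfy $\sum z_i^2=0$ in $S^2V$. We denote by $\cI_r(V)\subset\PP(V)^r$ the
closure of the set of balanced tuples.
\end{definition}

For $r=2\dim V$ these are the classical self-associated sets \cite{EP}.

\begin{lemma}\label{LemBal}
Let $L\subset V$ be a nonzero subspace of codimension $c\ge1$.
\begin{itemize}
\item[(a)] $\cI_r(V)$ is irreducible.
\item[(b)] If $r>\dim S^2V$, then $\cI_r(V)=\PP(V)^r$.
\item[(c)] If $r\ge2\dim V$, then $\cI_r(L)\subset\cI_r(V)$.
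\item[(d)] If $r\ge2\dim L$ and $j>\binom{c+1}2$, then
$\cI_r(L)\times\PP(V)^j\subset\cI_{r+j}(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A spanning tuple with $\sum z_i^2=0$ is the same as an injective map
$V^*\to\C^r$ with isotropic image. By Witt's theorem these maps form one orbit
of the orthogonal group. The orbit has at most two components. If there are
two, they are exchanged by $z_1\mapsto-z_1$, so they give the same tuples of
points.

(b) The squares of any $r-1$ among $r$ general vectors span $S^2V$. Hence the
$r$ squares satisfy a relation with nonzero coefficients, and we can rescale
the vectors.

(c) Choose a splitting $V^*=L^*\oplus W$. Extend an isotropic embedding of
$L^*$ to one of $V^*$, multiply it by $t$ on $W$, and let $t\to0$.

(d) Let $z_1,\dots,z_r$ represent a balanced tuple in $L$, and let
$p_1,\dots,p_j\in V$ be general. Applying the proof of (b) to $V/L$, we rescale
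the $p_k$ so that $\sum p_k^2\in L\cdot V$. Since the $z_i$ span $L$, there are
$v_i\in V$ that solve
$$2\sum z_iv_i+\sum p_k^2+t^2\sum v_i^2=0$$
for $t=0$. The $z_i$ and $p_k$ together span $V$, so at $t=0$ the left hand
side is a submersion in $(v,p)$. The solution therefore extends to small $t$.
The vectors $z_i+t^2v_i(t)$ and $t\,p_k(t)$ define a balanced tuple, which
tends to the given one.
\end{proof}

We shall use two types of statements.
\begin{itemize}
\item[] $\sP(N)$: There is no cubic on $\C^N$ that is singular at a general
tuple in $\cI_{r(N)}(\C^N)$.
\item[] $\sR(N,c,j)$: Let $L=\C^N\subset\C^{N+c}$. There is no cubic on
$\C^{N+c}$ that vanishes on $L$ and is singular at a general tuple
$Z\in\cI_{r(N)}(L)$ and at $j$ general points.
\end{itemize}
By semicontinuity and Lemma \ref{LemBal}(a), each of them can be verified on a
single configuration. Lemma \ref{LemBal}(d) shows that
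\begin{equation}\label{EqStep}
\sP(N)\ \text{ and }\ \sR(N,c,j)\quad\Longrightarrow\quad\sP(N+c),
\qquad\text{if } j=r(N+c)-r(N)>\tbinom{c+1}2.
\end{equation}
Below, $\eps_i$ denotes a standard basis vector.

\subsection{Sixteen points in $\PP^7$}\label{SecBase}

\begin{lemma}\label{LemP8}
$\sP(8)$ holds.
\end{lemma}

\begin{proof}
Index the coordinates $x_a$ by $a\in\mathbb F_2^3$. Take the eight vectors
$\eps_a$ and the eight vectors $\psi_b=((-1)^{a\cdot b})_a$. They define a
balanced tuple, since $\sum\psi_b^2=8\sum\eps_a^2$.

A cubic singular at the $\eps_a$ has only squarefree monomials. The
configuration is invariant under the sign changes
$x_a\mapsto(-1)^{a\cdot b}x_a$. So it is enough to consider cubics in which all
monomials $x_ax_{a'}x_{a''}$ have the same sum $a+a'+a''$. It is also invariant
under translations of the indices, so we may assume that this sum is zero. The
monomials then correspond to the seven lines of the Fano plane. If the cubic is
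singular at $\psi_0$, then the coefficients of the three lines through each
point add up to zero. The incidence matrix of the Fano plane is invertible over
$\C$, so the cubic is zero.
\end{proof}

By Lemma \ref{LemBal}(b) and (c), the variety $\cI_{16}(\C^8)$ contains every
tuple of sixteen points in a five-dimensional subspace $V'\subset\C^8$. In the
next two lemmas $Z$ is a general tuple of this kind. A quadric that vanishes on
$Z$ then vanishes on $V'$.

\begin{lemma}\label{LemR1}
$\sR(8,1,4)$ holds.
\end{lemma}

\begin{proof}
The cubic is the product of the equation of $L$ and a quadric. This quadric
vanishes on $V'$. It is also singular along the span of the four points, which
is a complement to $V'$. So it is zero.
\end{proof}

\begin{lemma}\label{LemR3}
$\sR(8,3,11)$ holds.
\end{lemma}

\begin{proof}
Choose coordinates $a_1,\dots,a_5,y_1,\dots,y_6$ with $V'=\{y=0\}$ and
$L=\{y_4=y_5=y_6=0\}$. Let $\Pi$ be the plane $y_4=y_5=y_6=0$ in the space
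$\PP^5$ with coordinates $y$. A cubic that vanishes on $L$ and is singular at
$Z$ has the form
$$f=\sum a_iq_i(y)+g(y),$$
where the quadrics $q_i$ and the cubic $g$ contain $\Pi$. The spaces of such
quadrics and cubics have dimensions $15$ and $46$.

The blowup of $\PP^5$ along $\Pi$ is a $\PP^3$-bundle over $\PP^2$. Let
$\cO(\alpha,\beta)$ be the product of the pullbacks of $\cO_{\PP^5}(\alpha)$
and $\cO_{\PP^2}(\beta)$. Forms of degree $\alpha+1$ containing $\Pi$ are the
sections of $\cO(\alpha,1)$, and $\cO(1,1)$ is very ample. So four general
quadrics $Q_1,\dots,Q_4$ through $\Pi$ cut out a smooth irreducible curve
$\Gamma$ in the blowup.

The bundle $\cO(\alpha,\beta)$ has no cohomology if $-3\le\alpha\le-1$, or if
$(\alpha,\beta)=(0,-1)$. Twisting the Koszul resolution of $\Gamma$ by
$\cO(1,0)$, $\cO(1,1)$ and $\cO(2,1)$ therefore gives three facts:
\begin{itemize}
\item no nonzero linear form vanishes on $\Gamma$;
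\item the sections of $\cO(1,1)$ vanishing on $\Gamma$ have the basis $Q_k$;
\item the sections of $\cO(2,1)$ vanishing on $\Gamma$ have the basis $y_iQ_k$.
\end{itemize}
Our quadrics and cubics thus restrict to spaces of sections on $\Gamma$ of
dimensions $11$ and $22$.

Take eleven general points $y^{(j)}$ of $\Gamma$. They impose independent
conditions on the first space. In characteristic zero, general double points of
an irreducible curve impose the maximal possible number of conditions on any
linear system. So their doubles impose independent conditions on the second
space. Since the $y^{(j)}$ span $\C^6$, we can choose $a^{(j)}$ so that the
vectors $p_j=(a^{(j)},y^{(j)})$ form a basis of $\C^{11}$.

Suppose that $f$ is singular at all the $p_j$. Then $q_i(y^{(j)})=0$, so each
$q_i$ is a combination of the $Q_k$. At $y^{(j)}$ we have
$dg=-\sum_i a_i^{(j)}dq_i$, so $g|_\Gamma$ has a double zero there. Hence $g$
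vanishes on $\Gamma$, and $f=\sum m_kQ_k$ for some linear forms $m_k$ on
$\C^{11}$. The differentials $dQ_k$ are independent at $y^{(j)}$. So
$m_k(p_j)=0$ for all $j$ and $k$, and $f=0$.
\end{proof}

\begin{lemma}\label{LemR2}
$\sR(8,2,7)$ holds.
\end{lemma}

\begin{proof}
Use coordinates $z_0,\dots,z_7,w_1,w_2$ with $L=\{w=0\}$. Let $Z$ consist of
sixteen distinct points of the rational normal curve $z_i=\tau^i$ in $L$. Their
squares span a space of dimension $15$, and any fifteen of them are
independent. So $Z$ is balanced.

Let $U$ be the span of the linear forms $z_1,z_2,z_4,z_5,z_6$. Choose a general
endomorphism $\Theta$ of $U$ and a general element $\xi\in U$. There is a basis
$x_1,\dots,x_5$ of $U$ such that $\xi=\sum x_j$ and $\Theta x_j=t_j^{-1}x_j$,
with distinct $t_j$. We take the seven points in the subspace $z_0=z_3=z_7=0$,
with the following coordinates $(w_1,w_2;x)$:
$$(1,0;0),\qquad(0,1;0),\qquad p_j=(1,t_j;\eps_j)\quad(1\le j\le5).$$

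Let $f$ vanish on $L$ and be singular at $Z$ and at these points. The first two
points force
$$f=w_1q_1(z)+w_2q_2(z)+w_1w_2\,m(z).$$
The quadrics $q_1,q_2$ vanish on $Z$, hence on the curve. The vanishing of $f$,
$\partial f/\partial w_1$ and $\partial f/\partial w_2$ at $p_j$ gives
$q_1(\eps_j)=q_2(\eps_j)=m(\eps_j)=0$. For $k\ne j$, the derivative by $x_k$ at
$p_j$ now shows that $x_jx_k$ does not occur in $q_1+t_jq_2$. By symmetry it
does not occur in $q_1+t_kq_2$, so it occurs in neither $q_1$ nor $q_2$.

Thus $q_1$, $q_2$ and $m$ lie in the ideal $(z_0,z_3,z_7)$. The quadrics in
this ideal that contain the curve have the basis $g_1,\dots,g_6$ given by
$$z_3z_1-z_0z_4,\quad z_3z_2-z_0z_5,\quad z_3^2-z_0z_6,\quad
z_3z_4-z_0z_7,\quad z_3z_5-z_7z_1,\quad z_3z_6-z_7z_2.$$
Write $q_i=\sum_\nu c_{\nu i}g_\nu$ and $c_\nu=(c_{\nu1},c_{\nu2})^T$. For
$k\in\{0,3,7\}$, let $q_{ik}\in U$ be the restriction of
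$\partial q_i/\partial z_k$ to $z_0=z_3=z_7=0$, and let $m_k$ be the
coefficient of $z_k$ in $m$. The derivative by $z_k$ at the five points $p_j$
gives
\begin{equation}\label{EqTheta}
\Theta q_{1k}+q_{2k}+m_k\xi=0.
\end{equation}
Let $M_i$ be the $4\times2$ matrix whose columns are the classes of
$\Theta z_i$ and $z_i$ in $U/\C\xi$. Modulo $\xi$, the three equations
\eqref{EqTheta} read
\begin{align*}
M_4c_1+M_5c_2+M_6c_3&=0,\\
M_1c_1+M_2c_2+M_4c_4+M_5c_5+M_6c_6&=0,\\
M_1c_5+M_2c_6&=0.
\end{align*}
Any five general $4\times2$ matrices arise from some $\Theta$, some $\xi$ and
some basis of $U/\C\xi$. So it suffices to find one choice of the $M_i$ for
which this system has only the zero solution. Take $M_5=0$, $M_1=M_4$ and
$M_2=M_6$, with the $4\times4$ matrix $(M_1\ M_2)$ invertible. The third
equation gives $c_5=c_6=0$, the first gives $c_1=c_3=0$, and then the second
gives $c_2=c_4=0$.

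Hence $q_1=q_2=0$, and $m=0$ by \eqref{EqTheta}.
\end{proof}

\subsection{Cubics through two linear spaces}\label{SecTwo}

\begin{lemma}\label{LemTwo}
Let $L,M\subset\C^{N+c+c'}$ be general subspaces of codimensions $c$ and $c'$.
In each of the cases below, there is no cubic that vanishes on $L\cup M$ and is
singular at $l$ general points of $L$, at $j$ general points of $M$ and at $g$
general points of the whole space.
$$\begin{array}{c|cccccc}
 &N&c&c'&l&j&g\\ \hline
\mathrm{(i)}&8&2&2&7&7&2\\
\mathrm{(ii)}&8&3&2&7&11&2\\
\mathrm{(iii)}&10&3&2&9&13&2\\
\mathrm{(iv)}&\ge8&3&3&N+3&N+3&3
\end{array}$$
\end{lemma}

\begin{proof}
Case (iv) is Proposition \ref{PropBO} with $n=N+5$.

In the other cases use coordinates $(x,w,u)\in\C^N\times\C^c\times\C^2$ with
$L=\{w=0\}$ and $M=\{u=0\}$. The cubic has the form
$$f=\sum_{a,b}w_au_b\,m_{ab}(x)+\sum_a w_aG_a(u)+\sum_b u_bH_b(w),$$
with linear forms $m_{ab}$ and quadrics $G_a,H_b$. It is singular at $(x,0,u)$
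if and only if $\sum_bu_bm_{ab}(x)+G_a(u)=0$ for all $a$. It is singular at
$(x,w,0)$ if and only if $\sum_aw_am_{ab}(x)+H_b(w)=0$ for all $b$. We
specialize the two points outside $L\cup M$ to $p_i=(0,\eps_i,\eps_i)$,
$i=1,2$. The derivatives by $x$ at these points give $m_{11}=m_{22}=0$.

\emph{Case (i).} Put three points of $L$ and three points of $M$ in general
position in $\{x=0\}$. Then all $G_a$ and $H_b$ vanish. Give the remaining
eight points the coordinates $x=\eps_1,\dots,\eps_8$, with general $u$ or $w$.
The point with $x=\eps_k$ gives $m_{12}(\eps_k)=m_{21}(\eps_k)=0$. So $f=0$.

\emph{Cases (ii) and (iii).} Take one point of $L$ with $x=0$ and $u=(1,1)$.
Then $G_a=(u_1-u_2)(\alpha_au_1+\beta_au_2)$. The derivatives by $w$ and $u$ at
$p_1$ and $p_2$ give
\begin{align*}
\alpha_a&=-\partial_aH_1(\eps_1),&H_1(\eps_1)&=-2\alpha_1,&
H_2(\eps_1)&=\alpha_1-\beta_1,\\
\beta_a&=\partial_aH_2(\eps_2),&H_2(\eps_2)&=2\beta_2,&
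H_1(\eps_2)&=\alpha_2-\beta_2.
\end{align*}
Since $\partial_bH_b(\eps_b)=2H_b(\eps_b)$, we get $H_b(\eps_b)=0$ and
$\alpha_1=\beta_2=0$. It follows that
$$H_1(\eps_1+\eps_2)=\partial_2H_1(\eps_1)+H_1(\eps_2)=0,$$
and in the same way $H_2(\eps_1+\eps_2)=0$. Now take four general points of $M$
with $x=0$. Each conic $H_b$ passes through two fixed points and four general
ones, so $H_b=0$. Hence $G_a=0$ as well.

It remains to treat $m_{12},m_{21},m_{31},m_{32}$. For $k=1,2$, two points of
$M$ with $x=\eps_k$ and general $w$ show that these four forms vanish at
$\eps_k$. Split the other $N-2$ indices into pairs. For a pair $\{k,k'\}$ take
the points
$$(\eps_k,0,u),\qquad(\eps_{k'},0,u'),\qquad(\eps_k+\eps_{k'},w,0),$$
with general $u,u',w$. The first two show that $m_{12}$ and $m_{21}$ vanish at
$\eps_k$ and $\eps_{k'}$. They also show that $\mu=(m_{31},m_{32})$ satisfies
$u\cdot\mu(\eps_k)=u'\cdot\mu(\eps_{k'})=0$. The third point then gives
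$\mu(\eps_k)=-\mu(\eps_{k'})$, so both vectors are zero. Thus $f=0$.

We have used $N-1\le l$ points of $L$ and $7+N/2\le j$ points of $M$.
\end{proof}

\begin{corollary}\label{CorTwo}
In each case of Lemma \ref{LemTwo}, $\sR(N,c,j)$ implies $\sR(N+c',c,j+g)$.
\end{corollary}

\begin{proof}
In all cases $l=r(N+c')-r(N)>\binom{c'+1}2$. By Lemma \ref{LemBal}(d) we may
specialize $Z\in\cI_{r(N+c')}(L)$ to the union of a general tuple in
$\cI_{r(N)}(L\cap M)$ and $l$ general points of $L$. We also specialize $j$ of
the other $j+g$ points to general points of $M$. By $\sR(N,c,j)$ the cubic
vanishes on $M$. By Lemma \ref{LemTwo} it is zero.
\end{proof}

\subsection{End of the proof}\label{SecEnd}

\begin{proposition}\label{PropP}
$\sP(N)$ holds for all $N\ge8$.
\end{proposition}

\begin{proof}
By Corollary \ref{CorTwo}, the statement $\sR(8,2,7)$ gives $\sR(10,2,9)$, and
$\sR(8,3,11)$ gives first $\sR(10,3,13)$ and then $\sR(12,3,15)$. Starting from
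$\sP(8)$, the implication \eqref{EqStep} gives $\sP(9)$, $\sP(10)$ and then
$\sP(12)$.

Thus both $\sP(N)$ and $\sR(N,3,N+3)$ hold for $N=8,10,12$. This pair of
statements passes from $N$ to $N+3$, by \eqref{EqStep} and case (iv) of
Corollary \ref{CorTwo}. Together with $\sP(9)$, this covers all $N\ge8$.
\end{proof}

We can now prove Theorem \ref{Cubic}. If $6e<h(h-1)$, then $A_F^{[e-h]}$ is not
smoothable for general $F$, by Section \ref{SecNec}. For $(e,h)=(6,6)$ the same
holds by Example \ref{ExDiag}(b). For the other pairs we must show, in view of
Theorem \ref{ThER} and Example \ref{ExSq}, that $\sigma(A_F)\le e-h$ for every
concise cubic $F$ in $h$ variables.

For $h\le5$ this is Example \ref{ExDiag}(a).

Suppose that we have a balanced $r$-tuple in $\PP^h$ at which no cubic is
singular. Choose an affine chart that contains all its points, and write
$z_i=c_i(1,a_i)$. The points $a_i$ and the weights $w_i=c_i^2$ satisfy the
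hypotheses of Lemma \ref{LemInterp} with $d=3$. Hence
\begin{equation}\label{EqFinal}
\sigma(A_F)\le r-2h-2.
\end{equation}

For $h\ge7$, Proposition \ref{PropP} provides such a tuple with $r=r(h+1)$.
Then \eqref{EqFinal} gives $\sigma(A_F)\le\lceil h(h-1)/6\rceil-h\le e-h$.

For $h=6$, project the sixteen points of Lemma \ref{LemP8} from one of them.
We obtain a balanced $15$-tuple in $\PP^6$. A cubic singular at this tuple
would give a cone singular at all sixteen points, so there is none. By
\eqref{EqFinal} we get $\sigma(A_F)\le1$, which covers all $e\ge7$. \qed

\begin{thebibliography}{HJNY}

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation
in several variables}, J. Algebraic Geom. 4 (1995).

\bibitem[BB]{BB} W. Buczy\'nska, J. Buczy\'nski, \emph{Secant varieties to high
degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein
schemes}, J. Algebraic Geom. 23 (2014).

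\bibitem[BCR]{BCR} C. Bertone, F. Cioffi, M. Roggero, \emph{Smoothable
Gorenstein points via marked schemes and double-generic initial ideals},
Exp. Math. 31 (2022).

\bibitem[BJ]{BJ} J. Buczy\'nski, J. Jelisiejew, \emph{Finite schemes and secant
varieties over arbitrary characteristic}, Differential Geom. Appl. 55 (2017).

\bibitem[BO]{BO} M. C. Brambilla, G. Ottaviani, \emph{On the
Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra 212 (2008).

\bibitem[CJN]{CJN} G. Casnati, J. Jelisiejew, R. Notari, \emph{Irreducibility
of the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number
Theory 9 (2015).

\bibitem[EP]{EP} D. Eisenbud, S. Popescu, \emph{The projective geometry of the
Gale transform}, J. Algebra 230 (2000).

\bibitem[ER]{ER} J. Elias, M. E. Rossi, \emph{Isomorphism classes of short
Gorenstein local rings via Macaulay's inverse system}, Trans. Amer. Math. Soc.
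364 (2012).

\bibitem[HJNY]{HJNY} M. Hoyois, J. Jelisiejew, D. Nardin, M. Yakerson,
\emph{Hermitian K-theory via oriented Gorenstein algebras}, J. Reine Angew.
Math. 793 (2022).

\bibitem[Ia]{Ia} A. Iarrobino, \emph{Reducibility of the families of
$0$-dimensional schemes on a variety}, Invent. Math. 15 (1972).

\bibitem[IE]{IE} A. Iarrobino, J. Emsalem, \emph{Some zero-dimensional generic
singularities; finite algebras having small tangent space}, Compositio Math. 36
(1978).

\bibitem[IK]{IK} A. Iarrobino, V. Kanev, \emph{Power Sums, Gorenstein Algebras,
and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Je1]{Je1} J. Jelisiejew, \emph{Deformations of zero-dimensional
schemes and applications}, arXiv:1307.8108.

\bibitem[Je2]{Je2} J. Jelisiejew, \emph{Open problems in deformations of
Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.

\bibitem[JJ]{JJ} J. Jagie{\l}{\l}a, J. Jelisiejew, \emph{Unrestrictions and
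concise secant varieties}, preprint, 2026.

\bibitem[Os]{Os} P. Oszer, \emph{Deformations of the connected sum of
Gorenstein algebras}, arXiv:2601.03179.

\bibitem[Sh]{Sh} I. R. Shafarevich, \emph{Deformations of commutative algebras
of class 2}, Leningrad Math. J. 2 (1991).

\bibitem[Sz]{Sz} R. Szafarczyk, \emph{New elementary components of the
Gorenstein locus of the Hilbert scheme of points}, Comm. Algebra 51 (2023).

\end{thebibliography}

\end{document}
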